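\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{TA}{\sc theorem A}
\newtheorem{thm}{\sc theorem}[section]
\newtheorem{pro}[thm]{\sc proposition}
\newtheorem{lem}[thm]{\sc lemma}
\newtheorem{clm}[thm]{\sc claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\sc definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{\sc remark}
\newtheorem{note}[thm]{\sc note}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\S{{\bf S}}
\def\D{{\bf D}}
\def\I{{\bf I}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\id{{\rm id}}
\def\pr{{\rm pr}}
\def\spt{{\rm spt}}
\def\Int{{\rm Int}}
\def\diff{\widetilde{\rm Diff}}

\begin{document}

\title{Quasi-complementary foliations without inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Meigniez's h-principle for the foliations of codimension at least $2$ quasi-complementary to a given one. Explicit corrugations confine the defect of transversality to small disjoint boxes. Each box is then filled by means of a single model over the plane. No triangulation and no other h-principle is used.
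\end{abstract}
\maketitle

\section{introduction}

\subsection{Quasi-complementary foliations}
A foliation $\FF$ of dimension $q$ need not admit a \emph{complementary} foliation, that is, one of codimension $q$ transverse to $\FF$. Meigniez \cite{meigniez} discovered that for $q\ge2$ the problem obeys the h-principle as soon as one prescribed kind of tangency is tolerated. The aim of this paper is an elementary and self-contained proof of his theorem.

The tolerated tangencies come from W.~Thurston's work (\cite{thurston}, section 4). Everything is smooth, except in Note \ref{Cr}, and $\I:=[0,1]$. Fix a function $u:\R\to\I$ vanishing on $(-\infty,0]$, with $u'>0$ on $(0,1)$ and $u(r)+u(1-r)=1$. On $\D^2\times\S^1$, with coordinates $(\rho,\theta,s)$, consider for $r\in\I$ the nonsingular integrable $1$-form
$$\varpi_r:=\begin{cases}
u(1-2\rho)ds+u(2\rho)d\rho& r\le\frac12,\ \rho\le\frac12\\
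u(2-2\rho)d\rho+u(2\rho-1)\big(ds-u(1-2r)d\theta\big)& r\le\frac12,\ \rho\ge\frac12\\
u(2-2r)\varpi_{1/2}+u(2r-1)ds& r\ge\frac12.
\end{cases}$$
Given a closed $(p-2)$-manifold $\Sigma$, the \emph{multifold Reeb component} of core $\Sigma$ is $\Sigma\times\D^2\times\D^{q-1}\times\S^1$ equipped with two foliations. The first is parallel to $\D^{q-1}\times\S^1$. The second is given by the equations $da=0$, $\varpi_{|a|}=0$, where $a\in\D^{q-1}$. We shall need two features of this model:
\begin{itemize}
\item[(R1)] $\varpi_{|a|}(\partial/\partial s)\ge0$;
\item[(R2)] Along the boundary of the component, $\varpi_{|a|}$ agrees to infinite order with $ds-u(1-2|a|)d\theta$.
\end{itemize}

\begin{dfn}[\cite{meigniez}]
Let $\FF$ have dimension $q$ and codimension $p$. A foliation $\GG$ of codimension $q$ is \emph{quasi-complementary} to $\FF$ if it is transverse to $\FF$ outside finitely many disjoint embedded multifold Reeb components, whose two foliations are $\FF$ and $\GG$. For $p\le1$ there are no such components.
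\end{dfn}

The vocabulary of Haefliger structures is recalled in Section \ref{haefliger}.

\begin{TA}[Meigniez]
Let $\FF$ be a foliation of dimension $q\ge2$ on a compact manifold $M$. Consider a $\Gamma_q$-structure $\gamma$ with normal bundle $\tau\FF$, and a $\tau\FF$-valued $1$-form $\omega$ on $M$ which is invertible on $\tau\FF$ and equals $d\gamma$ near $\partial M$.

Then there is a regular $\Gamma_q$-structure $\gamma'$ with normal bundle $\tau\FF$ such that:
\begin{itemize}
\item $\gamma'$ equals $\gamma$ near $\partial M$, and is concordant to $\gamma$ rel.\ $\partial M$;
\item $d\gamma'$ and $\omega$ are homotopic rel.\ $\partial M$ through $\tau\FF$-valued $1$-forms of constant rank $q$;
\item $\gamma'$ induces a foliation quasi-complementary to $\FF$.
\end{itemize}
\end{TA}

\begin{rmk}
The position of $\FF$ along $\partial M$ and the codimension $p$ are arbitrary. The concordance that we build has normal bundle $\pr_1^*(\tau\FF)$.
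\end{rmk}

\begin{rmk}
The paper \cite{meigniez} also identifies the cores produced by its construction, and derives the Mather--Thurston theorem from a variant of Theorem A. We do not treat these complements.
\end{rmk}

\subsection{About the proof}
The proof in \cite{meigniez} jiggles a triangulation and applies the parametric Gromov--Phillips theorem. It then runs Thurston's ``inflation'', an induction along a simplicial collapse in which the singularities already created must be carried through the later cells and ``civilized''. In the present proof, nothing ever has to be extended across an earlier singularity. There are two steps.

First, corrugations reduce the problem to disjoint boxes, the \emph{saucers}, in which $\gamma$ is given by a map $(b,y,z)\mapsto(y,g(b,y,z))$, the leaves of $\FF$ being $\{b={\rm const}\}$. We would like to make $g$ increasing in $z$. The trouble is that $g$ may be larger at the bottom of the saucer than at its top.

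Second, we insert thin disjoint \emph{walls} near the bottom, along the integer levels of $g$. Each wall is pulled back from a model over $\R^2$, and carries Reeb components along its edge only. Away from the edges, the new foliation has an explicit first integral which is unchanged at the top and as low as we wish at the bottom. The trouble has then disappeared.

Several ingredients are borrowed. The corrugations of Lemma \ref{corrugation} are an instance of Gromov's convex integration \cite{gromov}. Chopping a zigzag into small disjoint pieces is the idea of the wrinkling of Eliashberg and Mishachev \cite{em1}, who used wrinkles to reprove Thurston's existence theorem \cite{em3}; see also \cite{fpt}. The word ``saucer'' is taken from the analogous reduction in contact geometry \cite{bem}. Lemma \ref{plug} is Thurston's filling argument (\cite{thurston}, see also \cite{mv}) combined with the classical commutator trick \cite{epstein}. That a hole allows one to compress the fibres is already the mechanism of inflation \cite{thurston}\cite{meigniez}. What we believe to be new is the direct filling of a saucer in Section \ref{filling}. Apart from the above model, we rely only on standard differential topology, such as the theorems of Sard and Ehresmann.

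\section{Haefliger structures}\label{haefliger}

\subsection{Definitions}
We follow \cite{haefliger} and the terminology of \cite{meigniez}. Let $\nu$ be a vector bundle of rank $q$ over $M$, with projection $\pi$ and zero section $Z$. A \emph{$\Gamma_q$-structure} $\gamma$ with normal bundle $\nu$ is a germ along $Z(M)$ of codimension-$q$ foliation $\MM$ transverse to the fibres, the \emph{microfoliation}. Let $\Omega$ be the $\pi^*\nu$-valued $1$-form which vanishes on $\tau\MM$ and is the identity on the fibres. The \emph{differential} of $\gamma$ is $d\gamma:=Z^*\Omega$. Where it has rank $q$, the structure is \emph{regular} and \emph{induces} the foliation $Z^*\MM$. Structures and their differentials pull back under all smooth maps.

A \emph{concordance} is a structure on $M\times\I$; its normal bundle will always be $\pr_1^*\nu$. It is \emph{supported} in a compact set if, off this set, it is the pullback of its initial structure.

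\subsection{First integrals}\label{integrals}
For an open set $V\subset M$ and a map $f:V\to\R^q$, let $[f]$ be the structure with normal bundle $V\times\R^q$ whose microfoliation consists of the level sets of $(x,e)\mapsto f(x)+e$. Its differential is $df$.

We say that $f$ \emph{defines} $\gamma$ on $V$ if $f=\hat f\circ Z$, where $\hat f$ is a submersion to $\R^q$, given near $Z(V)$ and constant on the leaves of $\MM$. The fibre-preserving germ of diffeomorphism
$$v\mapsto\big(\pi v,\ \hat f(v)-f(\pi v)\big)$$
then identifies $\gamma|V$ with $[f]$, and its fibre derivative identifies $d\gamma$ with $df$. We make these identifications tacitly. Thus a compactly supported concordance of $[f]$ is also a concordance of $\gamma$.

Every structure is locally defined by a map. If $\gamma$ is regular on $V$, then every submersion $f:V\to\R^q$ constant on the induced leaves defines $\gamma$, and the germ $\hat f$ is unique: since $Z$ is transverse to $\MM$, one extends $f$ along the plaques of $\MM$.

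\subsection{Translations}
Let $\sigma$ be a $C^0$-small section of $\nu$. Pulling $\MM$ back by $v\mapsto v+\sigma(\pi v)$ gives a structure $\gamma^\sigma$ with differential $\sigma^*\Omega$. The sections $\lambda\sigma$ ($\lambda\in\I$) give a concordance from $\gamma$ to $\gamma^\sigma$, supported in $\spt(\sigma)$.

In a chart over which $\nu$ is trivialized, $d\gamma^\sigma=d\gamma+d\sigma+O(|\sigma|)$. Let $x_j$ be one of the coordinates, and let $S(x,t)\in\nu_x$ be compactly supported in $x$ and periodic in $t$. For $\sigma(x):=N^{-1}S(x,Nx_j)$ we get, uniformly as $N\to\infty$,
\begin{equation}\label{basic}
d\gamma^\sigma=d\gamma+\frac{\partial S}{\partial t}(x,Nx_j)\,dx_j+O(1/N).
\end{equation}

\section{Saucers and plugs}

Fix $M$ and $\FF$ as in Theorem A. A \emph{pair} $(\gamma,\omega)$ consists of a $\Gamma_q$-structure with normal bundle $\tau\FF$ and a $\tau\FF$-valued $1$-form of constant rank $q$. A \emph{deformation} of a pair consists of a concordance of $\gamma$ and a homotopy of $\omega$ through forms of rank $q$. We keep the name $(\gamma,\omega)$ for the deformed pair. A deformation \emph{in} an open set is one supported in a compact subset of it.

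\begin{dfn}
A \emph{saucer} for $(\gamma,\omega)$ is an open set $P\subset\Int(M)$ with coordinates $(b,y,z)$ identifying it with $W\times J$, where $W\subset\R^p\times\R^{q-1}$ is open and $J$ is an open interval, such that on $P$:
\begin{itemize}
\item $\FF$ is given by $db=0$;
\item $\gamma$ is defined by a map $(y,g)$, for some function $g:P\to\R$;
\item $\omega=(dy,\,dg+\kappa\,dz)$, where the function $\kappa$ has compact support in $P$ and $\partial_zg+\kappa>0$.
\end{itemize}
\end{dfn}

The next two propositions are proved in Sections \ref{making} and \ref{filling}.

\begin{pro}[Making saucers]\label{make}
Let $A\subset M$ be closed. Assume that $\omega=d\gamma$ near $A$ and that $\omega|\tau\FF$ is invertible off $A$. Let $K$ be a compact subset of a foliation chart $U\subset\Int(M)$.

After a deformation in $U\setminus A$ which keeps $\omega|\tau\FF$ invertible off $A$, there are finitely many saucers $P_i$, with disjoint compact closures in $U\setminus A$, such that $\omega=d\gamma$ on a neighborhood of $K\cup\bigcup\bar P_i$, except in the saucers.
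\end{pro}

\begin{pro}[Filling a saucer]\label{fill}
Let $P$ be a saucer. After a deformation in $P$, one has $\omega=d\gamma$ on $P$, and the foliation induced on $P$ is quasi-complementary to $\FF$.
\end{pro}

\subsection{Proof of Theorem A from the two propositions}
Say that a pair is \emph{solved along} a closed set $A$ if $\omega=d\gamma$ near $A$, and if $\omega|\tau\FF$ is invertible outside finitely many disjoint multifold Reeb components of $\FF$ and the induced foliation, all contained in $A$.

The given pair is solved along a compact neighborhood of $\partial M$. Cover the rest of $M$ by finitely many compact sets, each contained in a foliation chart of $\Int(M)$, and let $K$ be one of them. If the pair is solved along $A$, apply Proposition \ref{make}, then Proposition \ref{fill} in each $P_i$. This is a deformation in $M\setminus A$, after which the pair is solved along $A\cup K\cup\bigcup\bar P_i$. After finitely many such steps it is solved along $M$, which is Theorem A.\qed

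\subsection{Toolbox}\label{toolbox}
Let $Q\subset\R^q$ be an open box. An \emph{isotopy} is a smooth family $\psi=(\psi_t)_{t\in\R}$ of diffeomorphisms of $Q$, supported in a common compact set, with $\psi_t=\id$ near $t\le0$ and $\psi_t=\psi_1$ near $t\ge1$. The isotopies up to homotopy with fixed ends form a group $\diff(Q)$. On $\R^2\times Q$ we use coordinates $(t_1,t_2,\xi)$. The \emph{slices} are the sets $\{\ast\}\times Q$, and \emph{horizontal} means given by $d\xi=0$.

\begin{dfn}
A \emph{plug} for $\psi$ is a codimension-$q$ foliation $\HH$ of $\R^2\times Q$ such that:
\begin{enumerate}
\item Near $\{t_2\ge1\}$, it consists of the level sets of $\psi_{t_1}(\xi)$;
\item It is horizontal outside $\Pi:=[\epsilon,1-\epsilon]\times[\epsilon,\infty)\times Q_0$, for some $\epsilon>0$ and some compact $Q_0\subset Q$;
\item It is quasi-complementary to the slices. Each Reeb component lies in $\Pi$, and is embedded by the product of an embedding $\D^2\hookrightarrow(0,1)^2$ with an embedding $\D^{q-1}\times\S^1\hookrightarrow Q$.
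\end{enumerate}
\end{dfn}

\begin{lem}\label{plug}
Every isotopy representing a commutator in $\diff(Q)$ has a plug.
\end{lem}

\begin{proof}
Having a plug depends only on the class of $\psi$: perform a homotopy over $1\le t_2\le2$, then rescale $t_2$. The classes having a plug form a normal subgroup $\NN$. Indeed, two plugs side by side give a plug for the product, the reflection $t_1\mapsto1-t_1$ gives one for the inverse, and a diffeomorphism of $Q$ gives one for the conjugate.

Since $q\ge2$, we can embed $\D^{q-1}\times\S^1$ in $Q$. Embed $\D^2$ as a round disk in $(0,1)^2$, and put the Reeb model on the product. The form $d\theta$ extends from a neighborhood of $\partial\D^2$ to a closed form $\alpha$ on the exterior of the disk, such that $\alpha$ vanishes outside some $[\epsilon,1-\epsilon]\times[\epsilon,\infty)$ and equals $dv(t_1)$ near $\{t_2\ge1\}$, with $v(0)=0\ne v(1)$. By (R2), the model extends smoothly by the equations
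$$da=0,\qquad ds=u(1-2|a|)\,\alpha$$
over the exterior of the disk, and horizontally outside $\R^2\times\D^{q-1}\times\S^1$. This is a plug for
$$\varphi_t(a,s):=\big(a,\ s-v(t)u(1-2|a|)\big).$$
As $\varphi_1\neq\id$, some ball is disjoint from its image under $\varphi_1$.

Now let $\psi',\psi''$ be isotopies. A diffeomorphism of $Q$ sends both supports into that ball. So $\varphi$ has a conjugate $k\in\NN$ such that $k\psi'k^{-1}$ and $\psi''$ are represented by isotopies with disjoint supports. Hence $\psi'$ and $\psi''$ commute modulo $\NN$.
\end{proof}

\begin{lem}[Inserting a wall]\label{wall}
Let $B\times Q\subset\Int(M)$ be an open set on which $\FF$ is parallel to $Q$, the projection $\xi$ to $Q$ defines $\gamma$, and $\omega=d\gamma$. Let $\psi$ have a plug, and let
$$\Lambda=(t_1,t_2):B\to(0,1)\times(0,1]$$
be a proper smooth map.

After a deformation in $B\times Q$, one has again $\omega=d\gamma$ there, and the induced foliation is quasi-complementary to $\FF$. Near $\{t_2=1\}$ it has no Reeb component, and consists of the level sets of $\psi_{t_1(b)}(\xi)$.
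\end{lem}

\begin{proof}
By Sard's theorem and properness, $(0,1)^2$ contains a disk of regular values of $\Lambda$. Moving the plug $\HH$ by a compactly supported diffeomorphism of $(0,1)^2$, we arrange that all its Reeb components lie over this disk. Then $\Lambda\times\id_Q$ is transverse to $\HH$: it is a submersion over the components, and elsewhere $\HH$ is transverse to the slices. By Ehresmann's theorem, the preimage of each component is a multifold Reeb component whose core is a fibre of $\Lambda$ (it is empty if $p\le1$). So $(\Lambda\times\id)^*\HH$ is a foliation with the stated properties. It remains to reach it by a deformation.

Define an $\R^q$-valued $1$-form $\eta$ with kernel $\tau\HH$ as follows. Outside the components, it is the projection onto the slices along $\HH$. In a component,
$$\eta:=\sum_i da_i\otimes\partial/\partial a_i+\varpi_{|a|}\otimes\partial/\partial s,$$
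the vectors being regarded as tangent to $Q\subset\R^q$. By (R2), $\eta$ is smooth. By (R1), its restriction to the slices has no negative eigenvalue.

Choose right inverses $\iota_x:\R^q\to\R^2\times\R^q$ of the maps $\eta_x$, smooth in $x$ and equal to the inclusion of the slice outside the components; right inverses form a convex set. Pulling $\HH$ back by $(x,e)\mapsto x+\iota_x(e)$ gives a $\Gamma_q$-structure on $\R^2\times Q$ with differential $\eta$, equal to $[\xi]$ outside $\Pi$. Pull this structure back by
$$(b,\xi,\lambda)\mapsto\big(t_1(b),\ \lambda t_2(b),\ \xi\big),\qquad\lambda\in\I.$$
We get a concordance starting from $[\xi]$, supported in the compact set $(\Lambda\times\id)^{-1}(\Pi)$. Its final structure has differential $(\Lambda\times\id)^*\eta$, of rank $q$. The other forms on the segment from $\omega=d\xi$ to $(\Lambda\times\id)^*\eta$ are invertible on $\tau\FF$, by the remark on the eigenvalues. This segment is the homotopy of $\omega$.
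\end{proof}

\section{Proof of Proposition \ref{make}}\label{making}

Let $(b,x_1,\dots,x_q)$ be the coordinates of $U$, with $\FF$ given by $db=0$. Put $\partial_i:=\partial/\partial x_i$. The vectors $e_i:=\omega(\partial_i)$ form a frame of $\tau\FF$ over $U\setminus A$. At each stage, $e_i$ refers to the current pair, and $O$ is an open neighborhood of $A$ on which $\omega=d\gamma$.

\subsection{The first $q-1$ directions}

\begin{lem}\label{corrugation}
After a deformation in $U\setminus A$ keeping $\omega|\tau\FF$ invertible off $A$, one has $\omega(\partial_i)=d\gamma(\partial_i)$ near $K$ for $1\le i\le q-1$.
\end{lem}

\begin{proof}
Let $j\le q-1$, and assume that the equality holds for all $i<j$ on a compact neighborhood $L\subset U$ of $K$. Over $U\setminus A$, let $c:\tau\FF\to\C$ be the linear map sending $e_j$ to $1$, $e_q$ to $\sqrt{-1}$, and the other $e_i$ to $0$.

The loop $\delta(t):=\cos2t+\sqrt{-1}\sin t$ avoids the half-line $\R_-:=(-\infty,0]$. Hence, if $R\ge0$ has compact support in $U\setminus A$ and is large enough on the compact set $L\setminus O$, then
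$$c(d\gamma(\partial_j))+R\,\delta(t)\notin\R_-\qquad\text{on }L\setminus A,\text{ for all }t.$$
(On $O$, the first term equals $1$.) Apply (\ref{basic}) to
$$S(x,t):=R(x)\big(\tfrac12\sin2t\ e_j-\cos t\ e_q\big).$$
For $N$ large, the function $c_N:=c(d\gamma^\sigma(\partial_j))$ maps $L\setminus A$ into a compact subset of $\C\setminus\R_-$ independent of $N$. On $L\setminus A$ put
$$e'_i:=\begin{cases}d\gamma^\sigma(\partial_i)&i\le j\\ e_i&j<i<q\\ -({\rm Im}\,c_N)\,e_j+({\rm Re}\,c_N)\,e_q&i=q.\end{cases}$$
Outside $\spt(R)$ we have $e'_i=e_i$ for all $i$. The vector $e'_j$ is bounded independently of $N$, and $e'_i=e_i+O(1/N)$ for $i<j$. So the determinant of the vectors $(1-\lambda)e_i+\lambda e'_i$ in the frame $(e_i)$ is
$$|1-\lambda+\lambda c_N|^2+O(1/N).$$
For $N$ large, it is positive for all $\lambda\in\I$.

Let $\chi:M\to\I$ be supported in $L$ and equal to $1$ near $K$. Deform $\gamma$ to $\gamma^\sigma$, and deform $\omega$ linearly to $\omega+\chi\sum_i(e'_i-e_i)\,dx_i$. The equality now holds near $K$ for all $i\le j$.
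\end{proof}

\subsection{The last direction}
Write $x':=(x_1,\dots,x_{q-1})$ and $z:=x_q$, and let $H:=\tau\FF\cap\ker dz$. By the lemma, $\omega=d\gamma$ on $H$ over a compact neighborhood $L\subset U$ of $K$. Cover $L\setminus O$ by open coordinate boxes $V_1,\dots,V_l$, with compact closures in $U\setminus A$, such that:
\begin{itemize}
\item Near $\bar V_k$, the structure $\gamma$ is defined by a map $(y^0,g^0)$ to $\R^{q-1}\times\R$, and $\|\partial y^0/\partial x'-\id\|<1/2$ on $\bar V_k$;
\item If $V_k$ meets $K$, then $\bar V_k\subset\Int(L)$.
\end{itemize}
The first condition can be met because $d\gamma|H$ is injective at the points of $L\setminus O$: compose a local first integral with a linear map.

On $L\setminus A$, let $\Delta$ be the determinant of $d\gamma(\partial_1),\dots,d\gamma(\partial_q)$ in the frame $(e_i)$; it equals $1$ on $O$. Choose functions $R_k\ge0$, compactly supported in $V_k$, with $\Delta+\sum R_k\ge1$ on $L\setminus A$. Choose disjoint closed arcs $J_1,\dots,J_l$ in $\R/\Z$, and functions $\alpha_k$ on $\R/\Z$ such that $\alpha_k'=1$ outside a closed arc $J'_k\subset\Int(J_k)$. Put
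$$\sigma(x):=\frac1N\sum_kR_k(x)\,\alpha_k(Nz)\,e_q(x),$$
$$X_k:=\spt(R_k)\cap\{Nz\in J'_k\},\qquad X:=\bigcup_kX_k.$$
By (\ref{basic}), for $N$ large, two things hold. First, the form
$$\omega_1:=\omega+\sum_{i<q}(d\gamma^\sigma-d\gamma)(\partial_i)\,dx_i$$
is $O(1/N)$-close to $\omega$, and agrees with $d\gamma^\sigma$ on $H$ over $L$. Second, on $L\setminus(A\cup X)$, the determinant of the $d\gamma^\sigma(\partial_i)$ in the frame $(e_i)$ is
\begin{equation}\label{positive}
\Delta+\sum_kR_k+O(1/N)>0.
\end{equation}
Deform $(\gamma,\omega)$ to $(\gamma^\sigma,\omega_1)$, linearly as regards the form.

\subsection{Building the saucers}
Consider a box $V_k$ meeting $K$, and let $\hat f$ be the first integral of $\MM$ extending $(y^0,g^0)$. Near $\bar V_k$, the map $(y,g):=\hat f\circ\sigma$ defines $\gamma^\sigma$. As $N\to\infty$, both $\sigma$ and its $x'$-derivatives tend to $0$. So for $N$ large, $\|\partial y/\partial x'-\id\|<1/2$ on the convex set $\bar V_k$, and
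$$\Theta:=(b,y,z)$$
embeds $\bar V_k$. Moreover $\Theta$ converges uniformly to the embedding $(b,y^0,z)$. The distance from $\Theta(\spt R_k)$ to $\Theta(\partial V_k)$ therefore stays larger than some $r>0$ independent of $N$, and $\Theta(V_k)$ contains the $r$-neighborhood of $\Theta(\spt R_k)$. Fix a large $N>2/r$, suitable for all these boxes.

Let $J$ be a component of $\{z\in\R:Nz\in\Int(J_k)\}$ such that the compact set $X_k\cap\{z\in J\}$ is nonempty. Let $W$ be the open $r/2$-neighborhood of the image of this set under $(b,y)$. As $J$ is shorter than $1/N$, we have $\bar W\times\bar J\subset\Theta(V_k)$. Put
$$P:=\Theta^{-1}(W\times J).$$
We thus get finitely many sets $P$. Their closures lie in $\Int(L)\setminus A$, and are disjoint because they lie over disjoint intervals of the $z$-axis. The sets $P$ cover $K\cap X$, and $\bar P\cap X$ is a compact subset of $P$.

In the coordinates $\Theta$, the determinant of $d\gamma^\sigma|\tau\FF$ is $\partial_zg$, and that of $\omega_1|\tau\FF$ has a constant sign on $V_k$. Changing $g$ to $-g$ if necessary, we make this sign positive. Then $\partial_zg>0$ on $P\setminus X$, by (\ref{positive}). So there is a function $\kappa$, compactly supported in $P$, with $\partial_zg+\kappa>0$.

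On the open set $U^*:=(\Int(L)\setminus X)\cup\bigcup P$, let $\omega^*$ be $(dy,dg+\kappa\,dz)$ in each $P$, and $d\gamma^\sigma$ elsewhere. The forms $\omega^*$ and $\omega_1$ coincide near $A$. Off $A$, they agree on the hyperplane $H\subset\tau\FF$, and their determinants on $\tau\FF$ have the same sign. Hence their convex combinations are invertible on $\tau\FF$ there. Choose $\chi:U^*\to\I$ with compact support, equal to $1$ near $K\cup\bigcup\bar P$, and deform $\omega_1$ linearly to $\omega_1+\chi(\omega^*-\omega_1)$. The sets $P$ are now the required saucers.\qed

\section{Proof of Proposition \ref{fill}}\label{filling}

Let $P=W\times J$ be a saucer. Write $w=(b,y)$, and put $m:=2^{q-1}$. Choose a compact set $W_0\subset W$ and points $z_-<z_0<z_+<z_1$ of $J$ such that
$$\spt(\kappa)\subset W_0\times(z_+,z_1).$$
Put $h(w):=g(w,z_0)$. Replace $W$ by a relatively compact open neighborhood of $W_0$, and multiply $g$ and $\kappa$ by a large constant, so that on $W$
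$$g(w,z_-)<h(w)-m-5,\qquad g(w,z_+)>h(w)+m+5.$$
We call $W\times(z_-,z_+)$ the \emph{layer}. There $\partial_zg>0$, so we can use the coordinates $(w,g)$. In these coordinates the layer contains $\{|g-h(w)|\le m+5\}$, the structure $\gamma$ is defined by the projection $(y,g)$, and $\omega=d\gamma$.

Choose an open neighborhood $W_1$ of $W_0$, and a compactly supported function $\mu:W\to\I$ equal to $1$ near the closure of $W_1$.

\subsection{Building the walls}
Let $\beta\ge0$ be a function supported in $(-1,m+2)$ and equal to $m+1$ on $[0,m+1]$. For $n\in\Z$, let $\Phi_n^\tau$ be the flow on $\R$ of the vector field
$$\big(\beta(g-n+m+3)-\beta(g-n)\big)\,\partial/\partial g.$$
The second term pushes downwards. The first one is a reversed copy of it, placed below $n-1$, whose only role is to produce a commutator. The flow is supported in $(n-m-4,n+m+4)$, and
\begin{equation}\label{flow}
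\Phi_n^\tau(g)\le\max(g,n)\ \text{ for }\tau\ge0,\qquad\Phi_n^1(n+m+1)=n.
\end{equation}

Tile $\R^{q-1}$ by a grid of closed cubes $Y$ of side $\epsilon$. Let $y_Y$ be the center of $Y$, and $Y^+$ the concentric open cube of side $3\epsilon/2$. Let $\chi_Y:Y^+\to\I$ have compact support and equal $1$ on $Y$. Sort the cubes into $m$ \emph{colors} according to the parities of their positions in the grid, and label the colors by $\Z/m\Z$. Distinct cubes of the same color have disjoint enlargements $Y^+$.

Take $\epsilon$ so small that the following holds. If $y\in Y^+$ and one of the points $(b,y)$, $(b,y_Y)$ lies in $\spt(\mu)$, then both lie in $W$, and
\begin{equation}\label{close}
|h(b,y)-h(b,y_Y)|<1/4;
\end{equation}
if moreover $(b,y)\in W_1$, then $\mu(b,y_Y)=1$.

For every $n\in\Z$ and every cube $Y$ of color $n$ mod $m$, put
$$t_1(b):=2\big(h(b,y_Y)-n\big)+\tfrac12,\qquad t_2(b):=\mu(b,y_Y),$$
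$$B_{n,Y}:=\{0<t_1<1,\ t_2>0\},\qquad Q_{n,Y}:=Y^+\times(n-m-4,\,n+m+4).$$
The map $(t_1,t_2):B_{n,Y}\to(0,1)\times(0,1]$ is proper, since $\spt(\mu)$ is compact. By (\ref{close}), the \emph{wall} $B_{n,Y}\times Q_{n,Y}$ lies in the layer, over the set $\{|h-n|<1/2\}$. Hence the walls are pairwise disjoint. Only finitely many are nonempty.

Fix $\vartheta:\R\to\I$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. Consider the isotopy of $Q_{n,Y}$
$$\psi_t(y,g):=\big(y,\ \Phi_n^{\vartheta(t)\chi_Y(y)}(g)\big).$$
It is the commutator $\psi'k\psi'^{-1}k^{-1}$, where $\psi'$ is given by the same formula with the flow of $-\beta(g-n)\,\partial/\partial g$, and $k$ is an isotopy whose end $k_1$ translates the support of $\psi'$ by $-(m+3)$ in the $g$ direction. By Lemma \ref{plug}, $\psi$ has a plug.

Apply Lemma \ref{wall} in every wall. On the layer we still have $\omega=d\gamma$, and the induced foliation $\GG$ is quasi-complementary to $\FF$. It has no Reeb component over $W_1$, because $t_2=1$ there.

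\subsection{The new first integral}
For $w=(b,y)\in W_1$ and $n\in\Z$, put
$$\tau_n(w):=\chi_Y(y)\ \vartheta\Big(2\big(h(b,y_Y)-n\big)+\tfrac12\Big)$$
if $y\in Y^+$ for a cube $Y$ of color $n$, and $\tau_n(w):=0$ otherwise. This function is smooth. By (\ref{close}):
\begin{itemize}
\item[(a)] Near $\{h\le n-1/2\}$, one has $\tau_n=0$;
\item[(b)] Near $\{h\ge n+1/2\}$, the function $\tau_n$ depends on $y$ only, and it equals $1$ if $y$ lies in a cube of color $n$.
\end{itemize}
Over $W_1\cap\{|h-n|\le1/2\}$, the foliation $\GG$ consists of the level sets of $\big(y,\Phi_n^{\tau_n(w)}(g)\big)$. In the walls, this is the last assertion of Lemma \ref{wall}. Outside the walls, both foliations are given by $dy=dg=0$.

Fix an integer $n_0$ such that $n_0+m+1$ is smaller than $h(w)$ and $g(w,z_1)$ for all $w\in W_1$. On the part of the layer over $W_1$, define
$$G(w,g):=\Phi_{n_0}^{\tau_{n_0}(w)}\circ\Phi_{n_0+1}^{\tau_{n_0+1}(w)}\circ\Phi_{n_0+2}^{\tau_{n_0+2}(w)}\circ\cdots\,(g).$$
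By (a), the composition is finite.

\begin{clm}\label{room}\
\begin{enumerate}
\item $\partial G/\partial g>0$, and $(y,G)$ is constant on the leaves of $\GG$ over $W_1$;
\item $G=g$ where $g\ge h(w)+m+5$;
\item $G(w,h(w))<n_0+m$.
\end{enumerate}
\end{clm}

\begin{proof}
(1) Each factor is an increasing diffeomorphism of $\R$. Near the set $\{|h-n|\le1/2\}$, the factors of index $>n$ are the identity by (a), and those of index $<n$ depend on $y$ only by (b). So $(y,G)$ has the same level sets there as $(y,\Phi_n^{\tau_n(w)}(g))$.

(2) A nontrivial factor has index $n<h(w)+1/2$, so it is supported below $h(w)+m+5$.

(3) Let $Y$ be a cube containing $y$, and let $n$ be the largest integer of the color of $Y$ such that $n\le h(w)-1/2$. Then $h(w)<n+m+1/2$, whence $n>n_0$. By (b), the function $\tau_i$ equals $1$ at $w$ for $i=n,\,n-m,\,n-2m,\dots$

Follow the point $h(w)$ through the factors, by decreasing index, using (\ref{flow}). The nontrivial factors of index $>n$ have index $<n+m+1$, so they leave the point at or below $n+m+1$. The factor of index $n$ brings it to or below $n$, where the next $m-1$ factors keep it. The factor of index $n-m$ brings it to or below $n-m$, and so on. The last of the indices $n,n-m,\dots$ to occur is smaller than $n_0+m$.
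\end{proof}

\subsection{End of the proof}
We return to the coordinates $(w,z)$ on $P_1:=W_1\times(J\cap\{z>z_-\})$. By (2), we can extend $G$ to $P_1$ by $G:=g$ above the layer. By (1) and Subsection \ref{integrals}, the map $(y,G)$ defines $\gamma$ in the layer. Near $z=z_+$ nothing has been changed, and by uniqueness the corresponding first integral of the microfoliation is the original one. So $(y,G)$ defines $\gamma$ on all of $P_1$, and
$$\omega=(dy,\,dG+\kappa\,dz),\qquad\partial_zG+\kappa>0.$$
What we have gained, by (3) and the choice of $n_0$, is the inequality
$$G(w,z_0)<G(w,z_1)\qquad(w\in W_1).$$

Let $W_2\subset W_1$ be a compact neighborhood of $W_0$. Choose $\chi=\chi(z)$, with values in $\I$ and compact support in $(z_0,z_1)$. Take it equal to $1$ on an interval so large that $\chi=1$ on $\spt(\kappa)$ and that
$$I(w):=\int\chi\,\partial_zG\,dz>0\qquad(w\in W_2).$$
Over $W_2$, define $G_1$ by $G_1(w,z_0)=G(w,z_0)$ and
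$$\partial_zG_1=(1-\chi)\,\partial_zG+\chi\,I(w)\Big/\!\int\chi\,dz.$$
Then $\partial_zG_1>0$, and $G_1=G$ for $z\notin(z_0,z_1)$. Let $\chi_0:W_1\to\I$ be supported in $W_2$ and equal to $1$ on $W_0$, and put
$$G':=G+\chi_0(w)(G_1-G).$$
Since $\partial_zG>0$ off $W_0$, we have $\partial_zG'>0$ on $P_1$. Moreover $G'-G$ has compact support in $P_1$.

The linear homotopy from $G$ to $G'$ gives a concordance from $[(y,G)]$ to $[(y,G')]$. The linear homotopy from $\omega$ to $(dy,dG')$ consists of forms invertible on $\tau\FF$. After this last deformation, $\omega=d\gamma$ on the whole of $P$. The induced foliation is complementary to $\FF$ outside the Reeb components of the walls, which have not been touched. This proves Proposition \ref{fill}, and with it Theorem A.\qed

\begin{note}[Finite differentiability]\label{Cr}
No perfectness theorem for groups of diffeomorphisms has been used. As in \cite{meigniez}, the theorem also holds for structures of class $C^r$, for every integer $r\ge1$, the foliation $\FF$ being smooth. Three adjustments are needed. In Section \ref{making}, the vectors $e_i$ entering the definitions of $\sigma$ are replaced by smooth approximations, and the errors $O(1/N)$ become arbitrarily small errors. In Section \ref{filling}, the functions $h(\cdot,y_Y)$ are replaced by smooth approximations still satisfying (\ref{close}), so that Sard's theorem applies. Finally, an integration by parts shows that $I$ and $G_1$ are of class $C^r$.
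\end{note}

\begin{thebibliography}{10}

\bibitem{bem} M.~S. Borman, Y. Eliashberg, E. Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015), 281--361.

\bibitem{em1} Y. Eliashberg, N. Mishachev, \emph{Wrinkling of smooth mappings and its applications. I}, Invent. Math. 130 (1997), 345--369.

\bibitem{em3} Y. Eliashberg, N. Mishachev, \emph{Wrinkling of smooth mappings III. Foliations of codimension greater than one}, Topol. Methods Nonlinear Anal. 11 (1998), 321--350.

\bibitem{epstein} D.~B.~A. Epstein, \emph{The simplicity of certain groups of homeomorphisms}, Compositio Math. 22 (1970), 165--173.

\bibitem{fpt} A. Fokma, \'A. del Pino, L. Toussaint, \emph{Wrinkling and Haefliger structures}, arXiv:2309.15715.

\bibitem{gromov} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{haefliger} A. Haefliger, \emph{Feuilletages sur les vari\'et\'es ouvertes}, Topology 9 (1970), 183--194.

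\bibitem{meigniez} G. Meigniez, \emph{Quasi-complementary foliations and the Mather--Thurston theorem}, Geom. Topol. 25 (2021), 643--710; arXiv:1808.02377.

\bibitem{mv} Y. Mitsumatsu, E. Vogt, \emph{Thurston's h-principle for 2-dimensional foliations of codimension greater than one}, Adv. Stud. Pure Math. 72 (2017), 181--209.

\bibitem{thurston} W. Thurston, \emph{The theory of foliations of codimension greater than one}, Comment. Math. Helv. 49 (1974), 214--231.

\end{thebibliography}

\end{document}
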